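# Log Sarkisov Program via Adjacent Extremal Rays

Claude

*Autonomous unpublished manuscript*

**Contents**

§ 0. Introduction.

§ 1. Adjacent Extremal Rays.

§ 2. Connectedness of End Results.

§ 3. Log Sarkisov Program for KLT 3-folds.

§ 4. Higher Dimension.

This paper gives a short proof of the log Sarkisov program for 3-folds with kawamata log terminal singularities, the main theorem of Bruno–Matsuki [3, Theorem 3.8]. We obtain all of its conclusions, without its hypothesis on the boundedness of log Fano 3-folds. The factorization theorem of Corti [4] is a special case. The only substantial input is the Log Minimal Model Program (Log MMP) itself.

The idea is to compare two runs of the MMP at their first step rather than at their end. Any two negative extremal rays are joined by a chain of negative 2-dimensional faces. For a generic boundary, the two rays of such a face lead either to the same model or to the two ends of a Sarkisov link. Induction along the MMP then finishes the proof.

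## § 0. Introduction

The end result of an MMP depends on the extremal rays chosen along the way, and the Sarkisov program describes this dependence when the end result is a Mori fiber space.

Our mechanism is already visible in dimension 2. Let $Y$ be the blow up of $\mathbb P^2$ at two points, with exceptional curves $E_1,E_2$, and let $\ell$ be the third $(-1)$-curve.

1. The face spanned by $E_1$ and $E_2$ has a birational contraction. Whichever curve we contract first, we can go on to the same $\mathbb P^2$.
2. The face spanned by $E_1$ and $\ell$ gives a conic bundle. Contracting one curve or the other yields two ruled surfaces related by an elementary transformation.

We show that these two phenomena account for all the ambiguity of the MMP.

**Earlier Work**

The proofs of Corti [4] and Bruno–Matsuki [3] follow Sarkisov and Reid. They untwist a birational map using the Sarkisov degree, the Noether–Fano criterion and maximal divisorial blow ups. To show that the untwisting stops, they need, beyond the Log MMP, the ascending chain condition for log canonical thresholds and the boundedness of Fano varieties. The boundedness assumed in [3] was later proved by Birkar [1].

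The simplest proof known to us is that of Hacon–McKernan [5], valid in every dimension (see also Shokurov–Choi [15]). It starts from the finiteness of ample models [2], [14], which divides a space of boundaries into polytopes. It then translates incidences of these polytopes into contractions, constructs a suitable 2-dimensional slice, and reads off the links along the boundary of the effective region. The double scaling method, as in Liu [11], also rests on finiteness of models.

The proof below needs no Sarkisov degree, no ascending chain condition, no boundedness, no finiteness of models and no decomposition of a space of boundaries. Its convex geometry is a single lemma on the cone of curves of a single variety.

Several ingredients are borrowed.

- That a 2-ray game over a base of smaller dimension produces a link goes back to Sarkisov, Reid and Corti (cf. the central models of [15]).
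- Corti's construction of links of types (III) and (IV) already finds a 2-dimensional face next to the ray of a Mori fiber space.
- The proof of Lemma 1.2 is the parametric simplex method of linear programming. Its general segment plays a role like that of the general slice in [5].
- Adding ample divisors that span the Néron–Severi space is a device also used in [5].
- The induction in Theorem 2.4 is that of Newman's diamond lemma [12].
- Claims 3.3 and 3.4 reprove what we need of [3, Proposition 3.5 and Lemma 3.6].

We have not found the resulting argument in the literature.

**Conventions and Quoted Results**

The ground field is algebraically closed of characteristic zero. Varieties are normal and projective, and a contraction is a surjective morphism with connected fibers. A pair $(Y,\Delta)$ consists of a $\mathbb Q$-factorial variety and an effective $\mathbb R$-divisor. We write $a(E,Y,\Delta)$ for the discrepancy of $E$; for a divisor on $Y$ this is minus its coefficient in $\Delta$. An extremal face of $\overline{NE}(Y)$ is *negative* if $K_Y+\Delta$ is negative on its nonzero elements.

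We use the following standard results.

**(A) Cone and Contraction Theorems** ([9, Chapters 3 and 4], [10, Chapter 3]). Let $(Y,\Delta)$ be klt. For $H$ ample, $K_Y+\Delta+H$ is negative on only finitely many extremal rays. A negative face $F$ has a contraction $Y\to T$, with $\rho(Y/T)=\dim F$ and $-(K_Y+\Delta)$ ample over $T$. If $D$ is the pull back of an ample divisor on $T$, then $F=\overline{NE}(Y)\cap D^\perp$.

**(B) Log MMP in dimension 3** (Shokurov [13], Kawamata [8]; for real coefficients, Shokurov [14]). For klt 3-fold pairs, flips exist, and there is no infinite sequence of *steps*. Here a step is the divisorial contraction or the flip of a negative extremal ray, and its result is again a klt pair. The MMP may also be run over a base $T$, and steps over $T$ are steps of the absolute MMP. A flip over $T$ preserves $\rho(\,\cdot\,/T)$, and the contraction of a negative extremal ray over $T$ lowers it by one.

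**(C) Negativity Lemma** ([10, Lemmas 3.38 and 3.39]). Let $g:U\to V$ be a birational morphism and $N$ an $\mathbb R$-Cartier divisor on $U$. If $-N$ is $g$-nef and $g_*N\ge0$, then $N\ge0$. For any pair, a step of the MMP decreases no discrepancy, and strictly increases that of a divisor which it contracts.

## § 1. Adjacent Extremal Rays

In this section $(Y,\Delta)$ is a klt pair and $L=K_Y+\Delta$.

**Definition 1.1.** Two distinct negative extremal rays $R,R'$ are *adjacent* if $R+R'$ is an extremal face of $\overline{NE}(Y)$.

**Lemma 1.2.** *Any two negative extremal rays $R,R'$ are joined by a finite chain of negative extremal rays in which consecutive members are adjacent.*

*Proof.* Put
$$\Pi=\{z\in\overline{NE}(Y)\,;\ L\cdot z=-1\}.$$
By Kleiman's criterion, an ample class $A\in N^1(Y)_{\mathbb R}$ attains a minimum $m(A)>0$ on $\Pi$. The class $A+m(A)L$ is nef, and the face $F(A)$ on which it vanishes is the cone over the set of minimum points.

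Let $D$ be the pull back of a sufficiently ample divisor under the contraction of $R$. Then $A_0=D-L$ is ample and $F(A_0)=R$. In the same way choose $A_1$ with $F(A_1)=R'$. Let $U$ be a convex open neighborhood of the segment $[A_0,A_1]$ whose closure is a compact subset of the ample cone.

The function $m$ is bounded on $U$, as one sees by evaluating at a fixed point of $\Pi$. So there is an ample $H$ such that $A/m(A)-H$ is ample for all $A\in U$. Then $L+H$ is negative on every $F(A)$ with $A\in U$. By (A), only finitely many extremal rays occur in these faces. Let $z_1,\dots,z_r\in\Pi$ be their generators. For $A\in U$,
$$F(A)\ \text{ is spanned by those } z_i \text{ for which } A\cdot z_i \text{ is smallest.}$$
In particular, small changes of $A_0$ and $A_1$ do not change $F(A_0)$ and $F(A_1)$.

Since the $z_i$ are extremal, no three of them are collinear. Hence for distinct $i,j,k$ the equations
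$$A\cdot z_i=A\cdot z_j=A\cdot z_k$$
define a subspace of codimension 2. After moving $A_0$ and $A_1$ slightly, the segment $[A_0,A_1]$ misses these finitely many subspaces. At each of its points, $F(A)$ then contains at most two of the $z_i$.

The finitely many closed sets
$$I_i=\{A\in[A_0,A_1]\,;\ z_i\in F(A)\}$$
cover the segment. If $A\in I_i\cap I_j$ with $i\ne j$, then $z_i$ and $z_j$ span $F(A)$, so their rays are adjacent. The segment is connected, and the lemma follows. ∎

## § 2. Connectedness of End Results

From now on pairs have dimension 3. A *log Mori fiber space* $(X,\Delta_X)\to S$ is the contraction of a negative extremal ray of a klt pair, with $\dim S<\dim X$.

**Definition 2.1 (Links).** A *link* between log Mori fiber spaces $(X,\Delta_X)\to S$ and $(X',\Delta_{X'})\to S'$ is a birational map $X\dashrightarrow X'$ given by a commutative diagram
$$
\begin{matrix}
Z & & \dashrightarrow & & Z'\\
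\downarrow & & & & \downarrow\\
X & & & & X'\\
\downarrow & & & & \downarrow\\
S & \rightarrow & T & \leftarrow & S'
\end{matrix}
$$
Here $Z\dashrightarrow Z'$ is a possibly empty sequence of log flips over $T$ with respect to some klt pair. The boundaries on $Z'$, $X$ and $X'$ are the transforms of a boundary $\Delta_Z$ on $Z$. The left side is of one of the following two kinds, and likewise the right side.

(a) $Z\to X$ is a $(K_Z+\Delta_Z)$-negative extremal divisorial contraction, and $S=T$.

(b) $Z=X$, and $S\to T$ is a contraction with $\rho(S/T)=1$.

The combinations (a,b), (a,a), (b,a), (b,b) are the types (I), (II), (III), (IV) of [3, Theorem 1.2].

A *model* of a klt pair $(Y,\Delta)$ is a pair $(V,\Delta_V)$ obtained from it by finitely many steps, possibly none. We write $L_V=K_V+\Delta_V$. An *end result* is either a model with $L_V$ nef, or a model together with a structure of log Mori fiber space. We identify two end results if the induced birational map is an isomorphism which respects the fibrations, if any.

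Let $\mathcal E(Y)$ be the graph whose vertices are the end results. Two log Mori fiber spaces are joined by an edge if the induced birational map is a link in which $Z$ and $Z'$ are models of $(Y,\Delta)$. For a negative extremal ray $R$, let $\mathcal E(Y,R)$ be the set of end results of those MMPs which begin with $R$. It is nonempty by (B).

**Definition 2.2.** A klt pair $(Y,\Delta)$ is *generic* if the class of $L_Y$ lies in no proper linear subspace of $N^1(Y)_{\mathbb R}$ defined over $\mathbb Q$.

For a model $V$, the push forward $N^1(Y)_{\mathbb R}\to N^1(V)_{\mathbb R}$ is surjective and defined over $\mathbb Q$. So every model of a generic pair is generic. In particular,
$$L_V\cdot C\neq0\quad\text{for every curve } C \text{ on every model } V.\tag{1}$$

**Lemma 2.3.** *Let $(Y,\Delta)$ be generic, and let $R_1,R_2$ be adjacent negative extremal rays. Then $\mathcal E(Y,R_1)$ and $\mathcal E(Y,R_2)$ have a common vertex or are joined by an edge.*

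*Proof.* Let $Y\to T$ be the contraction of $R_1+R_2$, so that $\rho(Y/T)=2$. For $i=1,2$, run an MMP over $T$ beginning with $R_i$, and let $Y_i$ be its last model. Take a common resolution $p:U\to Y$, $p_i:U\to Y_i$. By (C),
$$p^*L_Y=p_i^*L_{Y_i}+N_i,\qquad N_i\ge0\ \text{ and }\ p_i\text{-exceptional}.\tag{2}$$

$$\boxed{\text{Case: }\dim T=\dim Y}$$

There is no contraction of fiber type over $T$, so both $L_{Y_i}$ are nef over $T$. Hence
$$N_1-N_2=p_2^*L_{Y_2}-p_1^*L_{Y_1}$$
is $p_1$-nef. Since $p_{1*}(N_2-N_1)\ge0$, (C) gives $N_2\ge N_1$. By symmetry $N_1=N_2$, that is,
$$p_1^*L_{Y_1}=p_2^*L_{Y_2}.$$

By (1), a curve on $U$ has degree zero against $p_i^*L_{Y_i}$ exactly when $p_i$ contracts it. So $p_1$ and $p_2$ contract the same curves. The image of $U$ in $Y_1\times Y_2$ is therefore finite and birational over each factor, and $Y_1\dashrightarrow Y_2$ is an isomorphism. Continuing the absolute MMP from this common model gives a common vertex.

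$$\boxed{\text{Case: }\dim T<\dim Y}$$

Take a curve through a general point of $Y$ which is contracted over $T$. It is $L_Y$-negative, and its strict transform on $U$ does not lie in $N_i$. By (2), $L_{Y_i}$ is not nef over $T$. So the two runs end with log Mori fiber spaces $X\to S$ and $X'\to S'$ over $T$.

The first run consists of flips $Y\dashrightarrow Z$, followed by a contraction which is not small. If this contraction is divisorial, its target has relative Picard number 1 over $T$. The target is then $X$, with $S=T$, and we have kind (a). If it is of fiber type, then $Z=X$ and $\rho(S/T)=1$, and we have kind (b). The same holds for the second run, with flips $Y\dashrightarrow Z'$.

It remains to see that the chain of inverse flips and flips
$$Z=Z_0\dashrightarrow\cdots\dashrightarrow Y\dashrightarrow\cdots\dashrightarrow Z_n=Z'$$
is a sequence of log flips for a single klt pair. On $Z_j$, let $P_j$ and $Q_j$ be the rays of the contractions to its left and to its right, counting the two contractions at the ends. They are distinct: on $Y$ they are $R_1$ and $R_2$, and elsewhere $L_{Z_j}$ has opposite signs on them. So they span $\overline{NE}(Z_j/T)$.

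Let $G_n$ be an effective ample divisor on $Z'$, and $G_j$ its transform on $Z_j$, which is big. Suppose $G_j\cdot P_j>0$, as holds for $j=n$. Modulo pull backs from the base of a flip, every divisor is numerically a multiple of $L$, and so changes sign across the flip. Thus $G_{j-1}\cdot Q_{j-1}<0$. Being big, $G_{j-1}$ is positive on a curve through a general point which is contracted over $T$. Hence $G_{j-1}\cdot P_{j-1}>0$. By descending induction, every map in the chain is a $G$-flip.

Since $-L_Y$ is ample over $T$, we can add a general ample $\mathbb R$-divisor to $\Delta$ to get a klt pair $(Y,\Theta)$ with $K_Y+\Theta$ $\mathbb R$-linearly equivalent to a pull back from $T$. Its transforms on the $Z_j$ are crepant to it, hence klt, and their log canonical divisors are trivial over $T$. For small $\eta>0$, the chain is therefore a sequence of log flips of the klt pair $(Z,\Theta_Z+\eta G_0)$. This gives the required edge. ∎

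**Theorem 2.4.** *If $(Y,\Delta)$ is generic, then $\mathcal E(Y)$ is connected.*

*Proof.* Suppose not. Then $L_Y$ is not nef, and the sets $\mathcal E(Y,R)$ cover the vertices of $\mathcal E(Y)$. If each of these sets lay in a single connected component, Lemmas 1.2 and 2.3 would put them all in the same component. So some $\mathcal E(Y,R)$ meets two components.

This $R$ is not of fiber type, since otherwise $\mathcal E(Y,R)$ would be a single vertex. So $R$ defines a step $Y\dashrightarrow Y^+$. The graph $\mathcal E(Y^+)$ is a subgraph of $\mathcal E(Y)$ with vertex set $\mathcal E(Y,R)$, and hence is disconnected. As $Y^+$ is again generic, we can repeat the argument. This produces an infinite sequence of steps, contrary to (B). ∎

## § 3. Log Sarkisov Program for KLT 3-folds

**Definition 3.1 (cf. [3, Definition 3.4]).** Log Mori fiber spaces are *Sarkisov related* if they are all end results of $K+B$-MMPs starting from one pair $(W_0,B_0)$, where $W_0$ is nonsingular and $B_0$ is a simple normal crossing (S.N.C.) divisor with coefficients in $[0,1]$.

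Let $(X,B_X)\to S$ and $(X',B_{X'})\to S'$ be Sarkisov related klt log Mori fiber spaces of dimension 3, and let $\Phi:X\dashrightarrow X'$ be the induced birational map. Fix any rational number $0\le\epsilon<1$ such that, for both pairs, the coefficients of the boundary are $\le\epsilon$ and the discrepancies of all exceptional divisors are $>-\epsilon$.

For a prime divisor $E$ over $X$, set
$$
b(E)=\begin{cases}
\text{its coefficient in } B_X & \text{if } E \text{ is a divisor on } X,\\
\text{its coefficient in } B_{X'} & \text{if } E \text{ is a divisor on } X',\\
\epsilon & \text{otherwise.}
\end{cases}
$$
In the first two cases $E$ is a divisor on $W_0$ and $b(E)$ is its coefficient in $B_0$, so the definition is consistent. For a variety $V$ with a birational map to $X$, put
$$B_V=\sum_{E\subset V}b(E)\,E.$$
This is the boundary prescribed in [3].

**Theorem 3.2 (Log Sarkisov Program).** *The map $\Phi$ is a composite of links*
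$$(X,B_X)=(X_0,B_{X_0})\dashrightarrow(X_1,B_{X_1})\dashrightarrow\cdots\dashrightarrow(X_l,B_{X_l})=(X',B_{X'})$$
*between log Mori fiber spaces $(X_k,B_{X_k})\to S_k$, beginning and ending with the given ones, with the following properties.*

(i) *Each $(X_k,B_{X_k})$ is $\mathbb Q$-factorial and klt, its coefficients are $\le\epsilon$, and the discrepancies of its exceptional divisors are $>-\epsilon$. The same holds for the pairs $(Z,B_Z)$ and $(Z',B_{Z'})$ in each link.*

(ii) *There are a nonsingular projective 3-fold $\widetilde W$, with $B_{\widetilde W}$ S.N.C., and birational morphisms $p_k:\widetilde W\to X_k$, such that $(X_k,B_{X_k})$ is the end result of a $K+B$-MMP over $X_k$ starting from $(\widetilde W,B_{\widetilde W})$. In particular, all the $(X_k,B_{X_k})\to S_k$ are Sarkisov related.*

We will make the boundary generic, apply Theorem 2.4, and then remove the perturbation. The singularities are controlled by the following condition on a $\mathbb Q$-factorial variety $V$:
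$$a(E,V,B_V)>-b(E)\quad\text{for every } E \text{ exceptional over } V.\tag{$*$}$$
Since $b\le\epsilon<1$, condition $(*)$ implies all the properties listed in (i).

**Claim 3.3.** *$X$ and $X'$ satisfy $(*)$.*

*Proof.* Let $E$ be exceptional over $X$. If it is also exceptional over $X'$, then $b(E)=\epsilon$ and the inequality is our hypothesis. Otherwise $E$ is a divisor on $W_0$ contracted by the MMP $W_0\dashrightarrow X$. Then (C) gives
$$a(E,X,B_X)>a(E,W_0,B_0)=-b(E).$$
The argument for $X'$ is the same. ∎

**Claim 3.4.** *Let $V$ satisfy $(*)$, and let $W\to V$ be a resolution with $B_W$ S.N.C. Then a $K+B$-MMP over $V$ starting from $(W,B_W)$ ends with $(V,B_V)$.*

*Proof.* The pair $(W,B_W)$ is klt. Let $g:V_1\to V$ be the end of the MMP. The divisor
$$K_{V_1}+B_{V_1}-g^*(K_V+B_V)=\sum_{E\ g\text{-exceptional}}\bigl(a(E,V,B_V)+b(E)\bigr)E$$
is $g$-nef, hence $\le0$ by (C). By $(*)$, $g$ has no exceptional divisor. Since $V$ is $\mathbb Q$-factorial, $g$ is an isomorphism [10, Corollary 2.63]. ∎

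Now fix a log resolution $W$ of $(X,B_X)$ which also dominates $X'$. Every component of $B_W$ is exceptional over $X$ or comes from $B_X$, so $B_W$ is S.N.C. By Claims 3.3 and 3.4, both $X\to S$ and $X'\to S'$ are end results of $K+B$-MMPs starting from $(W,B_W)$.

Choose general very ample divisors $H_1,\dots,H_\rho$ whose classes form a basis of $N^1(W)_{\mathbb R}$, and put
$$A=\sum t_iH_i,\qquad \Delta=B_W+A\qquad(0<t_i\ll1).$$
The pair $(W,\Delta)$ is klt. The two MMPs above, including their final fibrations, involve only finitely many rays. For small $t_i$, the divisors $K+\Delta$ and $K+B$ have the same sign on each of them, so both are also $K+\Delta$-MMPs. Finally, we choose $(t_i)$ outside a countable union of affine hyperplanes, so that $(W,\Delta)$ is generic.

**Claim 3.5.** *Every model $V$ of $(W,\Delta)$ satisfies $(*)$. Moreover, a $(K_V+\Delta_V)$-negative extremal ray of divisorial or fiber type is $(K_V+B_V)$-negative.*

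*Proof.* We have $\Delta_V=B_V+A_V$, where $A_V$ is the transform of $A$. On a common resolution $p:U\to W$, $q:U\to V$, write
$$q^*A_V=p^*A+N.$$
The divisor $N$ is $q$-exceptional and $-N$ is $q$-nef, so $N\ge0$ by (C). Thus for every $E$,
$$
\begin{aligned}
a(E,V,B_V)&=a(E,V,\Delta_V)+\operatorname{mult}_E q^*A_V\\
&\ge a(E,W,\Delta)+\operatorname{mult}_E p^*A\\
&=a(E,W,B_W).
\end{aligned}
$$

Let $E$ be exceptional over $V$. If $E$ is a divisor on $W$, the inequality is strict by (C), and the last term equals $-b(E)$. If $E$ is exceptional over $W$, then $b(E)=\epsilon$. Since $B_W$ is S.N.C. with coefficients $\le\epsilon$, the last term is at least $1-2\epsilon$ [10, Corollary 2.31], which exceeds $-\epsilon$. This proves $(*)$.

The curves in a ray of divisorial or fiber type cover a subset of codimension at most one. So one of them, say $C$, meets the open set over which $q$ is an isomorphism. Its strict transform $\widetilde C$ does not lie in $N$, and
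$$A_V\cdot C=(p^*A+N)\cdot\widetilde C\ge0.$$
Hence $(K_V+B_V)\cdot C\le(K_V+\Delta_V)\cdot C<0$. ∎

*Proof of Theorem 3.2.* By Theorem 2.4 applied to $(W,\Delta)$, the vertices $X\to S$ and $X'\to S'$ are joined by a path in $\mathcal E(W)$. All the birational maps along the path are induced from $W$, so their composite is $\Phi$.

By Claim 3.5, the fibrations and divisorial contractions in these links are $K+B$-negative, and all the varieties $X_k$, $Z$, $Z'$ satisfy $(*)$. So they are links for the boundaries $B$, and (i) holds.

For (ii), take a log resolution $\widetilde W$ of $(X,B_X)$ dominating all the $X_k$, and apply Claim 3.4 to each $\widetilde W\to X_k$. ∎

**Corollary 3.6 (Corti [4]; [3, Theorem 1.2]).** *Every birational map between 3-dimensional Mori fiber spaces with $\mathbb Q$-factorial terminal singularities is a composite of links between such Mori fiber spaces.*

*Proof.* For $b=0$, condition $(*)$ says that $V$ is terminal. The proof of Claim 3.4, applied to a resolution of the given map, shows that the two spaces are Sarkisov related through this map. Now apply Theorem 3.2 with $\epsilon=0$. ∎

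## § 4. Higher Dimension

**Remark 4.1.** The dimension entered the proof only through (B). So Theorem 3.2 holds in every dimension in which the Log MMP holds for klt pairs with real coefficients, with no further hypothesis.

In fact less is needed. Over $\mathbb C$, flips exist in all dimensions by [2], and the birational MMP of Claim 3.4 terminates when run with scaling, again by [2]. Every other MMP we use is part of an MMP for $(W,\Delta)$, whose boundary is big. A recent preprint of Hashizume [6, Theorem 1.1] proves that every MMP of a projective klt pair with big boundary terminates. With that theorem, the proof above applies in all dimensions. This input goes beyond what Hacon–McKernan [5] require in higher dimension, and it plays no part in §§ 1–3.

**Remark 4.2.** Theorem 3.2, like [3, Theorem 3.8] and the main theorem of [5], asserts the existence of a factorization. Whether the particular untwisting procedure governed by the Sarkisov degree terminates is a separate question, which we do not address. For that question see [3], [4], He [7] and Hashizume [6].
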